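\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[3]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\vskip2mm\underline{\emph{Step #1}}:}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title[S-K approximation with measurable coefficients]{The Smoluchowski--Kramers approximation with measurable coefficients holds in dimensions one and two and can fail in dimension three}
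\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit $m\to0$ of the Langevin equation
\[
dX^m_t=Y^m_t\,dt,\qquad m\,dY^m_t=b(X^m_t)\,dt+\sigma(X^m_t)\,dB_t-Y^m_t\,dt
\]
without any regularity of the coefficients. The matrix $\sigma$ is measurable, bounded and uniformly elliptic, and $b$ is measurable, dissipative and of linear growth. We prove that the system is exponentially ergodic with constants independent of the mass.

If $d\le2$, and more generally whenever $dX_t=b(X_t)dt+\sigma(X_t)dB_t$ has uniqueness in law, the Smoluchowski--Kramers approximation holds. The joint law of position and rescaled velocity converges in total variation, uniformly for $t\ge t_0>0$ and at stationarity. For every $d\ge3$ the approximation can fail. With $b(x)=-x$, we construct a periodic diagonal $\sigma$ taking at most nine values for which neither the processes nor their invariant distributions converge.

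Finally, for measurable $b$, Stein's method gives the stationary total variation rate $O(m^{\beta/2})$ when $\sigma\sigma^T$ is $\beta$-H\"older, or is scalar and $\beta$-H\"older in the $L^1$ sense. In the second class this rate is optimal for every $\beta\in(0,1]$.
\end{abstract}
\maketitle

\section{Introduction}\label{se1}
\subsection{Background}

A particle of mass $m$ in $\R^d$, subject to a force $b$, to linear friction and to noise of intensity $\sigma$, obeys
\begin{equation}\label{EQ1}
\begin{cases}
dX_t^m=Y_t^m\,dt,\\
m\,dY_t^m=b(X_t^m)\,dt+\sigma(X_t^m)\,dB_t-Y_t^m\,dt,
\end{cases}
\end{equation}
where $B$ is a $d$-dimensional Brownian motion. The Smoluchowski--Kramers approximation discards the inertial term and replaces $X^m$ by a solution of
\begin{equation}\label{EQ2}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t.
\end{equation}

On bounded time intervals this was justified for Lipschitz coefficients by Nelson \cite{N} and Freidlin \cite{F}. See \cite{HMVW} for state-dependent friction and \cite{XY} for non-Lipschitz coefficients. The long-time problem is more recent. Cerrai and Glatt-Holtz \cite{CG} proved convergence of stationary solutions for damped wave equations. Liu, Liu and Xu \cite{LLX}, whose paper is our starting point, adapted the version of Stein's method in \cite{FSX} to \eqref{EQ1}. For Lipschitz coefficients they bounded the $1$-Wasserstein distance between the stationary position laws by $C\sqrt m|\ln m|$, and by $C\sqrt m$ when $d=1$. Jin and Tao \cite{JT} study stable noise. Xie and Zhang \cite{XZ} obtain uniform-in-time weak error bounds for the joint law of position and velocity. They allow state-dependent friction, and they work with coefficients and test functions in weighted H\"older spaces.

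To our knowledge, the existing convergence theorems for \eqref{EQ1} all require $\sigma$ to be at least continuous. This excludes a medium made of two materials at different temperatures. Yet both equations make sense for measurable, uniformly elliptic $\sigma$. For \eqref{EQ2} this is Krylov's theory \cite{K80}. Uniqueness in law holds if $d\le2$ \cite{SV}, and Nadirashvili \cite{Na} showed that it can fail if $d\ge3$; see also \cite{Sa}. For the kinetic equation, Zhang \cite{Z} showed that smooth approximations select a single solution in every dimension. Two questions follow. Does the Smoluchowski--Kramers approximation need any regularity? When \eqref{EQ2} has many solutions, does vanishing inertia select one? We answer both.

\begin{itemize}[leftmargin=*]
\item Ellipticity, dissipativity and linear growth alone make \eqref{EQ1} exponentially ergodic, uniformly in the mass (Theorem~\ref{thmE}).
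\item The approximation holds whenever \eqref{EQ2} has uniqueness in law, hence for all measurable coefficients if $d\le2$. It holds in total variation on phase space, uniformly in time (Theorem~\ref{thmSK}).
\item If $d\ge3$, the small-mass limit need not exist. Inertia is therefore not a selection principle for \eqref{EQ2} (Theorem~\ref{thmF}).
\item Quantitative bounds need no regularity of $b$ and allow jumps of $\sigma$. For scalar noise of bounded variation we obtain the optimal total variation rate $\sqrt m$ (Theorem~\ref{thmR}).
\end{itemize}

The positive results combine two regularity theories. The classical variable $X^m+mY^m$ is a uniformly elliptic It\^o process, so Krylov's nondivergence estimates apply at distances larger than $\sqrt m$. At smaller distances we use the observation of \cite{Z} that the kinetic operator is also in divergence form, so that the Harnack inequality of Golse, Imbert, Mouhot and Vasseur \cite{GIMV} applies. Together they give a H\"older estimate for the transition probabilities which is uniform in $m$. The negative result uses a difference between the two equations. At fixed mass, \eqref{EQ1} sees the arithmetic mean of a rapidly oscillating $\sigma\sigma^T$, whereas \eqref{EQ2} sees its homogenized value.

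The rest of this section contains the notation and the main theorems. Section~\ref{se2} states the auxiliary results, and Section~\ref{se3} deduces Theorems~\ref{thmSK}--\ref{thmR} from them. Section~\ref{se4} constructs the kinetic process and proves the basic estimates. Section~\ref{se5} proves the uniform regularity estimates and Theorem~\ref{thmE}. The remaining lemmas are proved in Section~\ref{se6}.

\subsection{Notation}

We write $\jp{x}=(1+|x|^2)^{1/2}$, $A:A'={\rm Tr}(A^TA')$, $a=\sigma\sigma^T$ and $\delta_eg=g(\cdot+e)-g$. The law of $\xi$ is $\cL(\xi)$, and $\mathbb W_1$ is the $1$-Wasserstein distance. Throughout, $0<m\le1$ and
\[
\eps=\sqrt m,\qquad V^m=\eps Y^m,\qquad Z^m=X^m+\eps V^m.
\]
We often drop the superscript $m$. Then \eqref{EQ1} reads
\begin{equation}\label{XVZ}
dX=\frac{V}{\eps}\,dt,\qquad dV=-\frac Vm\,dt+\frac1\eps\,dZ,\qquad dZ=b(X)\,dt+\sigma(X)\,dB.
\end{equation}
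The generators of $(X^m,V^m)$ and of \eqref{EQ2} are
\[
\cA_m=\frac v\eps\cdot\nabla_x+\Big(\frac b\eps-\frac vm\Big)\cdot\nabla_v+\frac1{2m}a:\nabla_v^2,
\qquad
\cA=b\cdot\nabla+\frac12a:\nabla^2.
\]
For $w=(x,v)\in\R^{2d}$ we put $z=x+\eps v$ and $W(w)=1+|z|^2+m|v|^2$.

The total variation $\|\mu\|$ of a signed measure is the mass of $|\mu|$. For measures $\mu$ on $\R^{2d}$ and $\rho$ on $\R^d$, set
\[
\|\mu\|_k=\int\jp{v}\jp{z}^k\,d|\mu|,\qquad |\rho|_k=\int\jp{x}^k\,d|\rho|.
\]
The image of $\mu$ under $w\mapsto z$ is $\mu^Z$. We identify absolutely continuous measures with their densities. Finally, $M_A$ is the density of the Gaussian law $N(0,A/2)$, and
\[
(\rho\otimes M_a)(dx,dv)=\rho(dx)\,M_{a(x)}(v)\,dv.
\]

\subsection{Assumptions and main results}

The coefficients $b$ and $\sigma$ are Borel functions.

\begin{assumption}\label{A1}
({\bf Ellipticity}) There are $0<\lambda\le\Lambda$ with $\lambda I_d\le a(x)\le\Lambda I_d$ for all $x$.
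\end{assumption}

\begin{assumption}\label{A2}
({\bf Linear growth}) There is $L$ with $|b(x)|\le L(1+|x|)$ for all $x$.
\end{assumption}

\begin{assumption}\label{A3}
({\bf Dissipativity}) There are $c_1,c_2>0$ with $x\cdot b(x)\le c_1-c_2|x|^2$ for all $x$.
\end{assumption}

These are the hypotheses of \cite{LLX}, with Lipschitz continuity reduced to linear growth. The constants $C,c>0$ depend on $d$, on the constants in the assumptions in force, and on fixed parameters of the statement at hand. They do not depend on $m$ unless we say so.

Call $(a,b)$ \emph{regular} if both functions are smooth and all their derivatives of positive order are bounded. The next proposition says what we mean by the solution of \eqref{EQ1}.

\begin{prop}\label{propS}
Fix $m$. To each pair $(a,b)$ satisfying Assumptions~\ref{A1} and \ref{A2} one can assign, in exactly one way, laws $(\PP_w)_{w\in\R^{2d}}$ on $C([0,\infty),\R^{2d})$ so that:
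\begin{itemize}
\item[\rm(1)] for regular coefficients, $\PP_w$ is the law of the solution $(X,V)$ of \eqref{XVZ} started at $w$;
\item[\rm(2)] if $(a_n,b_n)\to(a,b)$ weakly-$*$ in $L^\infty_{\rm loc}$, with common $\lambda,\Lambda,L$, then $\PP^n_w\to\PP_w$ weakly for each $w$.
\end{itemize}
These laws form a Feller Markov family, and each of them is a weak solution of \eqref{XVZ}.
\end{prop}

This is a variant of the result of Zhang \cite{Z}. We include a short proof because we need unbounded drifts and weak-$*$ continuity. For Lipschitz coefficients it gives the usual solution. We do not claim uniqueness among all weak solutions of \eqref{EQ1}, a question raised in \cite{Z}; see \cite{HZ} for recent estimates on general kinetic It\^o processes. From now on $(X^m,V^m)$ is the process of Proposition~\ref{propS}. Its transition probability is $P_t(w)=P_t(w,\cdot)$, and $P^0_t(w)$ is the transition probability for the pair $(a,0)$.

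\begin{thm}\label{thmE}
Let Assumptions~\ref{A1}--\ref{A3} hold. There are $m_0,C,c>0$, depending only on $d,\lambda,\Lambda,L,c_1,c_2$, such that for $m\le m_0$ the process $(X^m,V^m)$ has a unique invariant probability measure $\pi_m$, and
\[
\|P_t(w)-\pi_m\|\le C\,W(w)\,e^{-ct},\qquad t\ge0,\ w\in\R^{2d}.
\]
\end{thm}

Let $\nu_m(dx)=\pi_m(dx,\R^d)$ be the stationary law of the position.

\begin{thm}\label{thmSK}
Let Assumptions~\ref{A1}--\ref{A3} hold. Let $m\to0$ along a sequence, and start \eqref{EQ1} at points $(x_m,y_m)$ with $x_m\to x$ and $my_m\to0$.
\begin{itemize}
\item[\rm(1)] The laws of $X^m$ on $C([0,\infty),\R^d)$ are tight, and every limit point is a weak solution of \eqref{EQ2} started at $x$.
\item[\rm(2)] If $X^m$ converges in law to $X$, then $\cL(X_t)$ has a total variation limit $\nu$ as $t\to\infty$, and for every $t_0>0$,
\begin{equation}\label{main}
\sup_{t\ge t_0}\big\|\cL(X^m_t,V^m_t)-\cL(X_t)\otimes M_a\big\|\to0,\qquad
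\|\pi_m-\nu\otimes M_a\|\to0.
\end{equation}
\item[\rm(3)] If \eqref{EQ2} has uniqueness in law, then $X^m$ converges in law to its solution, $\nu$ is its unique invariant probability measure, and \eqref{main} holds. This is always the case if $d\le2$. In any dimension it is the case if $a=\tau a_0$, where $\tau$ is scalar and $a_0$ is continuous, bounded and uniformly elliptic.
\end{itemize}
\end{thm}

\begin{thm}\label{thmF}
Let $d\ge3$ and $b(x)=-x$. There are a $\mathbb Z^d$-periodic diagonal $\sigma$, satisfying Assumption~\ref{A1} and taking at most nine values, and masses $m_n\to0$, such that
\[
\int x_1^2\,d\nu_{m_n}\ge2\int x_2^2\,d\nu_{m_n}\quad(n\text{ even}),\qquad
\int x_2^2\,d\nu_{m_n}\ge2\int x_1^2\,d\nu_{m_n}\quad(n\text{ odd}).
\]
The measures $\nu_m$ have no weak limit as $m\to0$. There is no initial condition $(x,y)$ for which $X^m$ converges in law on $C([0,\infty),\R^d)$.
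\end{thm}

Thus \emph{the Smoluchowski--Kramers approximation holds for all coefficients satisfying Assumptions~\ref{A1}--\ref{A3} if and only if $d\le2$}. The last theorem gives rates.

\begin{thm}\label{thmR}
Let Assumptions~\ref{A1}--\ref{A3} hold. Suppose that for some $\beta\in(0,1]$ and $K_0<\infty$ one of the following holds for all $x,e\in\R^d$:
\begin{itemize}
\item[\rm(i)] $a=\tau I_d$ with $\tau$ scalar, and $\int_{B_1(x)}|\delta_e\tau|\le K_0|e|^\beta$;
\item[\rm(ii)] $|a(x+e)-a(x)|\le K_0|e|^\beta$.
\end{itemize}
Then for every $k\ge0$ there is $C$ such that, for $m\le m_0$,
\begin{equation}\label{rate}
\int\jp{x}^k\,d|\pi_m-\nu\otimes M_a|\le Cm^{\beta/2}.
\end{equation}
In particular $\|\nu_m-\nu\|+\mathbb W_1(\nu_m,\nu)\le Cm^{\beta/2}$. For every $d$ and $\beta$ there are coefficients as in {\rm(i)} such that $\|\nu_m-\nu\|\ge cm^{\beta/2}$ for all small $m$.
\end{thm}

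Case (i) with $\beta=1$ allows jumps across interfaces. Case (ii) with $\beta=1$ recovers both rates of \cite{LLX}, without the logarithm and with $b$ only measurable. The optimality statement concerns total variation, not $\mathbb W_1$.

\section{Auxiliary lemmas}\label{se2}

Assumptions~\ref{A1} and \ref{A2} are in force throughout the rest of the paper.

\subsection{Moment and occupation estimates}

\begin{lem}\label{mom}
Let $k\ge1$ be an integer. Every weak solution of \eqref{XVZ} started at $w=(x,v)$ satisfies:
\begin{itemize}
\item[\rm(1)] $\E W^k(X_t,V_t)\le e^{C_kt}W^k(w)$ and $\E\int_0^t|V_s|^2ds\le e^{Ct}W(w)$;
\item[\rm(2)] $\E|V_t|^{2k}\le C_k\big(e^{-2kt/m}|v|^{2k}+1+m^k\sup_{s\le t}\E|b(X_s)|^{2k}\big)$;
\item[\rm(3)] $\E W^k(X_t,V_t)\le e^{-ct}W^k(w)+C_k$, if Assumption~\ref{A3} holds and $m\le m_0$.
\end{itemize}
\end{lem}

Together with Theorem~\ref{thmE}, this bounds every moment of $\pi_m$ uniformly in $m\le m_0$.

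\begin{lem}\label{occ}
Let $T,R>0$. There are a constant $C$ and a nondecreasing function $\omega$ with $\omega(0+)=0$, depending only on $T,R,d,\lambda,\Lambda,L$, with the following property. If $\E W(X_0,V_0)\le R$, then for all Borel $g\ge0$ and $E\subset\R^d$,
\[
\E\int_0^Tg(Z_t)\,dt\le C\|g\|_{L^{d+1}},\qquad \E\int_0^T\I_E(X_t)\,dt\le\omega(|E|).
\]
\end{lem}

In particular, $\pi_m^Z$ is bounded in $L^{1+1/d}$. The next lemma lets us remove the drift. We write ${\rm Ent}$ for relative entropy.

\begin{lem}\label{gir}
For $t\le4$ and $k\ge0$,
\begin{gather*}
{\rm Ent}(P_t(w)\,|\,P^0_t(w))+{\rm Ent}(P^0_t(w)\,|\,P_t(w))\le CtW(w),\\
\|P_t(w)-P^0_t(w)\|\le C\sqrt{tW(w)},\qquad
\|P_t(w)-P^0_t(w)\|_k\le C_k\sqrt t\,\jp{v}W(w)^{1+k/2}.
\end{gather*}
\end{lem}

\subsection{Regularity uniform in the mass}

The following two propositions are the main tools.

\begin{prop}\label{hol}
There are $\alpha\in(0,1)$ and $C$, depending only on $d,\lambda,\Lambda$, such that for $0<t\le t'$ and all $w,w'$,
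\[
\|P^0_t(w)-P^0_{t'}(w')\|\le C\,t^{-\alpha/2}\Big(\sqrt{t'-t}+|z-z'|+\eps(1+|v|+|v'|)\Big)^\alpha.
\]
\end{prop}

The second proposition says that a measure which changes little during a time of order $m$ is essentially determined by its $Z$-marginal.

\begin{prop}\label{loceq}
For every $k\ge0$ there are $T\ge1$ and $C$ such that the following holds for $m\le1/T$. Let $\mu$ be a probability measure with $\|\mu\|_k<\infty$. Let $\tilde\rho\ge0$ and $\tilde a$ be smooth on $\R^d$, with $\lambda I_d\le\tilde a\le\Lambda I_d$. Then
\[
\|\mu-\tilde\rho\otimes M_a\|_k\le C\big(\|\mu-\mu P^0_{Tm}\|_k+|\mu^Z-\tilde\rho|_k+\mathcal E\big),
\]
where $\mathcal E=\int\jp{x}^k\big(\eps|\nabla\tilde\rho|+\eps\tilde\rho|\nabla\tilde a|+\tilde\rho|a-\tilde a|\big)dx$.
\end{prop}

To control the $Z$-marginal we use a compactness lemma.

\begin{lem}\label{cpt}
Let $1<p<q<\infty$, and let $\varrho_n$ be a tight sequence of probability densities which is bounded in $L^q(\R^d)$. Suppose that
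\[
\nabla^2:(a\varrho_n-R_n)=\dv F_n+g_n
\]
in distributions, where the symmetric matrix fields $R_n$ tend to $0$ in $L^p$, and $F_n,g_n$ are bounded in $L^1$. Then $(\varrho_n)$ is relatively compact in $L^1$.
\end{lem}

For scalar noise there are also pointwise bounds.

\begin{lem}\label{ptw}
Let Assumption~\ref{A3} hold, let $a=\tau I_d$, and let $m\le m_0$. Then $\pi_m$ has a density $p_m$, and for every $N$,
\[
p_m(x,v)\le C_N\jp{x}^{-N}\jp{v}^{-N},\qquad \pi_m^Z(z)\le C_N\jp{z}^{-N}.
\]
The functions $(\xi,v)\mapsto p_m(x+\eps\xi,v)$, with $|x|\le2$ and $m\le m_0$, are equicontinuous on $B_1\times B_K$ for every $K$.
\end{lem}

\subsection{Stein's equation}

Call a function $H$ on $\R^d$ \emph{tempered} if
\[
\|H\|_{L^{2d+2}(B_1(x))}\le C\jp{x}^l,\qquad x\in\R^d,
\]
for some $C$ and $l$. For a family of functions, we require common $C$ and $l$.

\begin{lem}\label{stein}
Let the hypotheses of Theorem~\ref{thmR} hold, and let $k\ge0$. For every Borel $h$ with $|h|\le\jp{x}^k$, the Stein equation
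\[
\cA f=h-\nu(h)\quad\text{a.e.}
\]
has a solution $f\in W^{2,2d+2}_{\rm loc}$ such that $|f|+|\nabla f|\le C\jp{x}^l$ and $\nabla^2f$ is tempered. The constants and exponents do not depend on $h$.
\end{lem}

The proof of Lemma~\ref{stein} uses Theorem~\ref{thmSK}. The lemma itself is used only for Theorem~\ref{thmR}.

\section{Proof of main results}\label{se3}

\subsection{Proof of Theorem~\ref{thmSK}}

\begin{proof}
Put $w_m=(x_m,v_m)$ with $v_m=\eps y_m$. Then $\eps v_m\to0$ and $W(w_m)$ is bounded.

\step1 Convergence of paths. By Lemma~\ref{mom}, $\E|Z^m_t-Z^m_s|^4\le C|t-s|^2$ on bounded time intervals. Hence $(Z^m)$ is tight. Solving the equation for $V$ and integrating by parts gives
\[
\eps V^m_t=e^{-t/m}(\eps v_m+Z^m_t-Z^m_0)+\frac1m\int_0^te^{-(t-s)/m}(Z^m_t-Z^m_s)\,ds.
\]
Therefore $Z^m-X^m\to0$ locally uniformly, in probability, and $(X^m)$ is tight.

Let $X$ be a limit point. It inherits the bounds of Lemma~\ref{occ}. Fix $T,\delta>0$. By Lusin's theorem and Lemmas~\ref{mom} and \ref{occ}, there are bounded uniformly continuous $a',b'$ such that
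\[
\E\int_0^T\big(|a-a'|+|b-b'|\big)(\xi_t)\,dt\le\delta\qquad\text{for }\xi=X^m,\ Z^m,\ X\text{ and all }m.
\]
For $\varphi\in C_c^\infty(\R^d)$, this approximation lets us pass to the limit in the martingales
\[
\varphi(Z^m_t)-\int_0^t\Big[b(X^m_s)\cdot\nabla\varphi(Z^m_s)+\frac12a(X^m_s):\nabla^2\varphi(Z^m_s)\Big]ds.
\]
So $X$ solves the martingale problem for $\cA$, which proves (1). The same approximation gives
\begin{equation}\label{aZX}
\E\int_0^T|a(Z^m_t)-a(X^m_t)|\,dt\to0.
\end{equation}

From now on suppose that $X^m$ converges in law to $X$.

\step2 Time averages of $Z^m$. Let $\psi\in C_c^\infty(0,\infty)$ be a probability density, and set
\[
\mu_m=\int\psi(t)P_t(w_m)\,dt,\qquad \varrho_m=\mu_m^Z,\qquad \rho_\psi=\int\psi(t)\cL(X_t)\,dt.
\]
Then $\varrho_m\to\rho_\psi$ weakly, and $\varrho_m$ is bounded in $L^{1+1/d}$ by Lemma~\ref{occ}. It\^o's formula gives
$\nabla^2:(a\varrho_m-R_m)=\dv F_m+g_m$, where $R_m$, $F_m$ and $g_m$ are the densities of
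\begin{gather*}
\int\psi(t)\,\E\big[a(Z^m_t)-a(X^m_t);\,Z^m_t\in\cdot\,\big]dt,\\
2\int\psi(t)\,\E\big[b(X^m_t);\,Z^m_t\in\cdot\,\big]dt,\qquad
-2\int\psi'(t)\,\cL(Z^m_t)\,dt.
\end{gather*}
The last two are bounded in $L^1$. Moreover $|R_m|\le C\varrho_m$, and $R_m\to0$ in $L^1$ by \eqref{aZX}. Thus $R_m\to0$ in $L^p$ for $1<p<1+1/d$. By Lemma~\ref{cpt}, $\varrho_m\to\rho_\psi$ in $L^1$.

\step3 Time averages in phase space. Take $T$ from Proposition~\ref{loceq} with $k=0$. On compact subsets of $(0,\infty)$, all moments of $(X^m_t,V^m_t)$ are bounded uniformly in $m$. Hence Lemma~\ref{gir} gives
\[
\|\mu_m-\mu_mP^0_{Tm}\|_0\le C\int|\psi(t)-\psi(t-Tm)|\,dt+C\eps\to0.
\]
Fix a nonnegative $\tilde\rho\in C_c^\infty$ and a smooth $\tilde a$ with $\lambda I_d\le\tilde a\le\Lambda I_d$. Proposition~\ref{loceq} and Step~2 yield
\[
\limsup_{m\to0}\|\mu_m-\rho_\psi\otimes M_a\|\le C\|\rho_\psi-\tilde\rho\|+C\int\tilde\rho\,|a-\tilde a|\,dx.
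\]
Choosing first $\tilde\rho$ and then $\tilde a$, we conclude that $\|\mu_m-\rho_\psi\otimes M_a\|\to0$.

\step4 Completion of the proof. Let $0<h<\min(t_0^2,1)$ and $s=\sqrt h$. If $t_0\le t\le t'\le t+h$, the Markov property gives
\[
\|P_t(w_m)-P_{t'}(w_m)\|\le\|P_s(w_m)-P_{s+t'-t}(w_m)\|.
\]
By Lemma~\ref{gir} and Proposition~\ref{hol}, therefore,
\begin{equation}\label{equi}
\limsup_{m\to0}\ \sup_{t_0\le t\le t'\le t+h}\|P_t(w_m)-P_{t'}(w_m)\|\le Ch^{\alpha/4}.
\end{equation}
By lower semicontinuity, $t\mapsto\cL(X_t)$ has the same modulus of continuity. Apply Step~3 with $\psi$ supported in $[t,t+h]$ and let $h\to0$. This shows that $\|P_t(w_m)-\cL(X_t)\otimes M_a\|\to0$ for each $t>0$. By \eqref{equi}, the convergence is uniform on compact subsets of $(0,\infty)$.

Theorem~\ref{thmE} now gives
\[
\limsup_{m\to0}\|\pi_m-\cL(X_t)\otimes M_a\|\le C\jp{x}^2e^{-ct}.
\]
It follows that $\cL(X_t)$ has a limit $\nu$, that $\pi_m\to\nu\otimes M_a$ in total variation, and that
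\begin{equation}\label{erglim}
\|\cL(X_t)-\nu\|\le C\jp{x}^2e^{-ct}.
\end{equation}
Theorem~\ref{thmE} and \eqref{erglim} control large $t$ in \eqref{main}. This proves (2).

Under uniqueness in law the whole sequence converges, for every $x$. The measure $\nu=\lim\nu_m$ does not depend on $x$, so by \eqref{erglim} it is the unique invariant probability measure. For $b=0$, uniqueness in law holds if $d\le2$ \cite[Exercises 7.3.3 and 7.3.4]{SV} or if $a$ is continuous \cite[Theorem 7.2.1]{SV}. It is preserved by the time change which multiplies $a$ by a scalar function bounded above and below. By Girsanov's theorem and localization, it is also preserved by adding a measurable drift of linear growth; see \cite[Chapters 6 and 10]{SV}. This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thmF} (failure for $d\ge3$)}

The idea of making a nondivergence equation sensitive to arbitrarily small scales by an iterated construction is due to Nadirashvili \cite{Na}; see also \cite{Sa}, and \cite{LST} for a recent related counterexample. Here we must control the arithmetic means as well as the homogenized matrices. We do so with three explicit laminations.

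\begin{proof}
It suffices to treat $d=3$. For $d>3$ we add an identity block to $a$. The first three coordinates of $X$ and $V$ then form the three-dimensional process. This is clear for regular coefficients, and it passes to the limit by Proposition~\ref{propS}.

We identify positive diagonal matrices with vectors in $(0,\infty)^3$. We write $[A]$ for the ray $\{tA:t>0\}$.

\step1 Three laminations. Given a direction $i\in\{1,2,3\}$ and positive fractions $\theta_1,\dots,\theta_J$ with sum one, define
\begin{equation}\label{hom}
{\rm Hom}(A^1,\dots,A^J)=\Big(\sum_j\frac{\theta_j}{A^j_i}\Big)^{-1}\sum_j\theta_j\frac{A^j}{A^j_i}.
\end{equation}
This is the classical homogenized matrix of a nondivergence laminate. It is a convex combination of the $A^j$.

A \emph{type} is a triple $\sT=(K^+,K^-,A)$, consisting of two subsets and one point of $(0,\infty)^3$. We call $A$ its mean. A vector $F$ defines the \emph{frozen} type $(\{F\},\{F\},F)$. We say that $\sT$ \emph{splits} into the types $(K_j^+,K_j^-,A^j)$, in direction $i$ and with fractions $\theta_j$, if
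\[
A=\sum_j\theta_jA^j,\qquad {\rm Hom}(K_1^\pm\times\dots\times K_J^\pm)\subset K^\pm\quad\text{for both signs}.
\]
A frozen type splits into itself. Let $S(A_1,A_2,A_3)=(A_2,A_3,A_1)$, acting also on types, and let $\sT^*=(K^-,K^+,A)$. Both operations preserve splittings, with the direction permuted in the case of $S$.

Define
\begin{align*}
\sT_1&=\big([6,2,1],\ [2,6,1],\ (6,2,1)\big),\\
\sT_2&=\big([76,1,10],\ [20,3,4],\ A'\big),\\
\sT_3&=\big([19,5,12],\ [5,19,12],\ A''\big),
\end{align*}
where
\[
A''=\big(\tfrac32,\tfrac72,4\big),\qquad F_0=\tfrac1{323}(323,1,36),\qquad A'=\tfrac{13}{336}A''+\tfrac{323}{336}F_0.
\]

First, $\sT_3$ splits in direction $3$ into $S\sT_1^*$ and $S^2\sT_1^*$, with equal fractions. The $+$ rays of these two types are $[6,1,2]$ and $[1,2,6]$, and their $-$ rays are $[2,1,6]$ and $[1,6,2]$. Normalizing the third coordinate, we find
\[
(3,\tfrac12,1)+(\tfrac16,\tfrac13,1)=\tfrac16(19,5,12),\qquad
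(\tfrac13,\tfrac16,1)+(\tfrac12,3,1)=\tfrac16(5,19,12).
\]
The average of their means $(2,1,6)$ and $(1,6,2)$ is $A''$.

Second, $\sT_2$ splits in direction $1$ into $\sT_3$ and $F_0$, with fractions $\frac{13}{336}$ and $\frac{323}{336}$. Indeed,
\begin{align*}
\tfrac{13}{19}(19,5,12)+(323,1,36)&=\tfrac{84}{19}(76,1,10),\\
\tfrac{13}{5}(5,19,12)+(323,1,36)&=\tfrac{84}{5}(20,3,4).
\end{align*}

Third, put $q=\frac1{26}(2,25,3)$ and $r=(6,2,1)-\frac1{26}A'$. The entries of $A'$ are at most $4$, so $r$ is positive. Choose $0<t''<t'$ with $t''q<r<t'q$ coordinatewise, and set
\[
q'=\frac{r-t''q}{t'-t''},\qquad q''=\frac{t'q-r}{t'-t''},\qquad F_1=\frac{t'q'}{q'_2},\qquad F_2=\frac{t''q''}{q''_2}.
\]
These vectors are positive, $q'+q''=q$, and $t'q'+t''q''=r$. Then $\sT_1$ splits in direction $2$ into $\sT_2,F_1,F_2$, with fractions $\frac1{26},q_2',q_2''$. The mean is correct by the choice of $r$. The two frozen layers contribute $q$ to the last sum in \eqref{hom}, and
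\[
(76,1,10)+(2,25,3)=13\,(6,2,1),\qquad
\tfrac13(20,3,4)+(2,25,3)=\tfrac{13}3(2,6,1).
\]

Applying $S$ and $*$ to $\sT_1,\sT_2,\sT_3,F_0,F_1,F_2$, we obtain a finite family of types. Each has a prescribed splitting within the family, and at most nine are frozen. Choose $\lambda,\Lambda$ so that the cube $[\lambda,\Lambda]^3$ contains all the means and meets all the rays. Replace each set $K^\pm$ by its intersection with this cube. The sets become compact, and the splittings remain valid because \eqref{hom} is a convex combination.

\step2 Stationary solutions. Let $\mathcal X$ be the set of measurable fields $a:\R^3\to[\lambda,\Lambda]^3$, with its metrizable weak-$*$ topology. Write $\nu_m[a]$ for the stationary position law with $b(x)=-x$. Put
\[
g_+(x)=x_1^2-2x_2^2,\qquad g_-(x)=x_2^2-2x_1^2.
\]
Proposition~\ref{propS}, Theorem~\ref{thmE} and the moment bounds show that
\begin{equation}\label{wcont}
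a\mapsto\nu_m[a](g_\pm)\quad\text{is continuous on $\mathcal X$ for each fixed }m\le m_0.
\end{equation}

Choose $C_*$ so that every $\pi_m^Z$, for $a\in\mathcal X$ and $m\le m_0$, belongs to
\[
\mathcal P=\Big\{\text{probability densities }\rho:\ \|\rho\|_{L^{4/3}}\le C_*,\ \int|x|^4\rho\,dx\le C_*\Big\}.
\]
This set is compact for weak convergence of measures, and such convergence in $\mathcal P$ implies weak convergence in $L^{4/3}$. Let $\cS(a)$ consist of those $\rho\in\mathcal P$ for which
\begin{equation}\label{FP}
\int\Big(\frac12a:\nabla^2\varphi-x\cdot\nabla\varphi\Big)\rho\,dx=0,\qquad\varphi\in C_c^\infty(\R^3).
\end{equation}
By mollification, \eqref{FP} extends to compactly supported $\varphi\in W^{2,\infty}$.

Every weak limit point of $\nu_m[a]$ as $m\to0$ belongs to $\cS(a)$. Indeed, it is a limit point of $\pi_m^Z$, so it lies in $\mathcal P$. By Theorem~\ref{thmSK}, the convergence holds in total variation along a subsequence. Finally, It\^o's formula for $\varphi(Z_t)$ in the stationary state gives $\nu_m(\cA\varphi)=O(\eps)$.

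\step3 Refinement of patterns. A \emph{pattern} $\cC$ is a $\mathbb Z^3$-periodic partition of $\R^3$, up to a null set, into open coordinate boxes, each marked with a type from our family. We require finitely many boxes in each unit cube. The \emph{mean field} of $\cC$ equals, on each box, the mean of its type. Let $\cF^\pm(\cC)$ be the set of fields obtained as follows: for every type, choose one point of its set $K^\pm$, and use that value on all boxes of this type. Call $\cC$ \emph{good} if, for both signs,
\[
\rho(g_\pm)>0\qquad\text{for all }a\in\cF^\pm(\cC)\text{ and }\rho\in\cS(a).
\]

The pattern $\cC^0$ of unit cubes of type $\sT_1$ is good. Indeed, for a constant field $A$, \eqref{FP} and a truncation give $\int x_i^2\rho\,dx=A_i/2$.

For an integer $N$, define the refinement $\cC_N$ as follows. Take a box whose type splits in direction $i$ with fractions $\theta_j$. Divide $[0,1)$ into consecutive intervals of lengths $\theta_j$. The part of the box where the fractional part of $Nx_i$ lies in the $j$th interval receives the $j$th type of the splitting. As $N\to\infty$, the mean field of $\cC_N$ tends to that of $\cC$ in $\mathcal X$.

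We claim that \emph{if $\cC$ is good, then so is $\cC_N$ for all large $N$}. Suppose not. Then for one sign, say $+$, and along a sequence $N\to\infty$, there are $a_N\in\cF^+(\cC_N)$ and $\rho_N\in\cS(a_N)$ with $\rho_N(g_+)\le0$. On a box $D$ of $\cC$ we have $a_N(x)=A(Nx_i)$, where $A$ is a $1$-periodic step function depending on $D$ and $N$. Let $\bar a_N$ be given on $D$ by \eqref{hom}. By the definition of a splitting, $\bar a_N\in\cF^+(\cC)$. Passing to a subsequence, we may assume that $\bar a_N\to\bar a\in\cF^+(\cC)$ uniformly and that $\rho_N\to\rho$ in $\mathcal P$.

Fix $D$ and a coordinate $l$. By \eqref{hom}, the periodic function $(A-\bar a_N)_l/A_i$ has mean zero. It therefore equals $\chi''$ for a periodic $\chi$ which is bounded in $W^{2,\infty}$ uniformly in $N$. Insert $\varphi(x)=N^{-2}\chi(Nx_i)\phi(x)$, with $\phi\in C_c^\infty(D)$, into \eqref{FP}. We get
\[
\int(a_N-\bar a_N)_l\,\phi\,\rho_N\,dx=O(1/N).
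\]
Finite sums of such functions $\phi$, over all boxes, are dense in $L^4$. Hence $(a_N-\bar a_N)\rho_N\to0$ weakly in $L^{4/3}$, and so $\rho\in\cS(\bar a)$. But $\rho(g_+)\le0$, which contradicts the goodness of $\cC$. The claim follows.

\step4 Completion of the proof. We choose good patterns $\cC^{k+1}=(\cC^k)_{N_k}$ recursively. Let $a^k$ be the mean field of $\cC^k$.

The non-frozen types of $\cC^{3n}$ have the form $S^j\sT_1$ if $n$ is even, and $S^j\sT_1^*$ if $n$ is odd. Let $s_n$ be the sign of $(-1)^n$. The mean of $\sT_1$ lies on its $+$ ray, so $a^{3n}\in\cF^{s_n}(\cC^{3n})$. By Step~2, once $\cC^{3n}$ has been constructed we can choose $m_n\le m_0/(n+1)$ such that $a^{3n}$ belongs to
\[
U_n=\{a\in\mathcal X:\ \nu_{m_n}[a](g_{s_n})>0\}.
\]
This set is open by \eqref{wcont}. At step $k$ we take $N_k$ so large that $\cC^{k+1}$ is good and $a^{k+1}\in U_n$ for every $n$ with $3n\le k$. If $k$ is a multiple of $3$, we also require that the non-frozen volume in the unit cube be at least halved. This is possible because the ratio of the two volumes tends to $1/26$.

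Almost every point is eventually frozen. So $a^k$ converges almost everywhere to a periodic field $a$ with at most nine values. Set $\sigma=a^{1/2}$, assigning one of these values on the exceptional null set. By \eqref{wcont}, $\nu_{m_n}[a](g_{s_n})\ge0$ for all $n$. These are the inequalities in the theorem.

A weak limit $\rho$ of $\nu_{m_n}[a]$ would lie in $\mathcal P$ and satisfy $\rho(g_++g_-)\ge0$. This is impossible, since $g_++g_-=-x_1^2-x_2^2$. Finally, if $X^m$ converged in law for some initial condition, Theorem~\ref{thmSK}(2) would make $\nu_{m_n}[a]$ converge.
\end{proof}

\subsection{Proof of Theorem~\ref{thmR} (rates)}

\begin{proof}
Write $a=\tau a_0$, with $a_0=I_d$ in case (i) and $\tau=1$ in case (ii). Let $(X,V)\sim\pi_m$, $Z=X+\eps V$ and $\varrho=\pi_m^Z$. By the moment bounds, it suffices to consider small $m$.

Lemma~\ref{occ} and the Cauchy--Schwarz inequality show that for tempered $H$, any $N$, and $|e|\le1$,
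\begin{equation}\label{temp}
\E\big[\jp{X}^N\jp{V}^N|H(Z+e)|\big]\le C.
\end{equation}
Stationarity and It\^o's formula give
\begin{equation}\label{stat}
\E\Big[b(X)\cdot\nabla f(Z)+\frac12a(X):\nabla^2f(Z)\Big]=0
\end{equation}
for $f\in C_c^\infty$. By truncation, mollification and \eqref{temp}, this holds whenever $f,\nabla f,\nabla^2f$ are tempered. We also have, for every $N$,
\begin{equation}\label{tau}
\E\big[\jp{Z}^N|\tau(Z)-\tau(X)|\big]\le C\eps^\beta.
\end{equation}
This is trivial in case (ii). In case (i), Lemma~\ref{ptw} bounds the left side by
\[
C\iint\jp{v}^{-d-2}\jp{x}^{-d-1}|\delta_{\eps v}\tau(x)|\,dx\,dv\le C\eps^\beta.
\]

\step1 To show that for every $k$,
\begin{equation}\label{rough}
\sup_{|e|\le\eps}|\delta_e\varrho|_k\le C\eps^\beta.
\end{equation}
Let $|g|\le\jp{x}^k$. Lemma~\ref{stein}, applied to the pair $(a_0,-x)$, gives $u$ such that $\frac12a_0:\nabla^2u-x\cdot\nabla u-g$ is constant. Thus
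\[
\delta_eg=\tfrac12\delta_e(a_0:\nabla^2u)-\delta_e(x\cdot\nabla u).
\]
The functions $\eps^{-1}\delta_e(x\cdot\nabla u)$ and $\eps^{-1}\delta_e\nabla u$ are tempered, uniformly for $|e|\le\eps$. Also,
\[
\big|\delta_e(a_0:\nabla^2u)(Z)-a_0(X):\nabla^2\delta_eu(Z)\big|
\le C\eps^\beta\jp{V}\big(|\nabla^2u(Z)|+|\nabla^2u(Z+e)|\big).
\]
Using \eqref{temp}, and then \eqref{stat} with $f=\delta_eu$, we obtain
\begin{align*}
\E[\tau(X)\delta_eg(Z)]&=\tfrac12\E[a(X):\nabla^2\delta_eu(Z)]+O(\eps^\beta)\\
&=-\E[b(X)\cdot\delta_e\nabla u(Z)]+O(\eps^\beta)=O(\eps^\beta).
\end{align*}
By \eqref{tau} we may replace $\tau(X)$ by $\tau(Z)$. Taking the supremum over $g$ gives $|\delta_e(\tau\varrho)|_k\le C\eps^\beta$ for $|e|\le\eps$. In case (ii) this is \eqref{rough}. In case (i), use the identity $\tau(\cdot+e)\delta_e\varrho=\delta_e(\tau\varrho)-\varrho\,\delta_e\tau$ and the bound on $\varrho$ in Lemma~\ref{ptw}.

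\step2 To show that for every $k$,
\begin{equation}\label{le}
\int\jp{x}^k\,d|\pi_m-\varrho\otimes M_a|\le C\eps^\beta,\qquad\text{and hence}\quad|\nu_m-\varrho|_k\le C\eps^\beta.
\end{equation}
Apply Proposition~\ref{loceq} to $\mu=\pi_m$, with $\tilde\rho$ and $\tilde a$ the mollifications of $\varrho$ and $a$ at scale $\eps$. Invariance and Lemma~\ref{gir} give $\|\pi_m-\pi_mP^0_{Tm}\|_k\le C\eps$. By \eqref{rough},
\[
|\varrho-\tilde\rho|_k+\eps|\nabla\tilde\rho|_k\le C\eps^\beta.
\]
The function $|a-\tilde a|+\eps|\nabla\tilde a|$ is at most $C$ times the average of $|\delta_ea|$ over $|e|\le\eps$. In case (i) we also have $\tilde\rho\le C_N\jp{x}^{-N}$. Thus $\mathcal E\le C\eps^\beta$ in both cases, and
\[
\|\pi_m-\varrho\otimes M_a\|_k\le C\eps^\beta.
\]
On $\{\eps|v|\le1\}$ we have $\jp{x}\le2\jp{z}$. The complement contributes $O(\eps)$ to \eqref{le} by the moment bounds. This proves \eqref{le}.

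\step3 Stein's equation. Let $|h|\le\jp{x}^k$ and take $f$ from Lemma~\ref{stein}. Put $G=b\cdot\nabla f$. Subtracting \eqref{stat} from $\E\cA f(Z)$ gives
\[
\varrho(h)-\nu(h)=I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=\tfrac12\E\big[(a(Z)-a(X)):\nabla^2f(Z)\big],\qquad I_2=\E[G(Z)-G(X)],\\
I_3=\E\big[b(X)\cdot(\nabla f(X)-\nabla f(Z))\big].
\end{gather*}

In case (ii), $|I_1|\le C\eps^\beta$ by \eqref{temp}. In case (i), $I_1$ involves only $\Delta f$. By the Stein equation, $|\Delta f|$ is bounded almost everywhere by a polynomial. So $|I_1|\le C\eps^\beta$ by \eqref{tau}.

The function $G$ has polynomial growth, so $|I_2|\le C\eps^\beta$ by \eqref{le}. This is why no regularity of $b$ is needed.

For $I_3$, define
\[
H(z)=\sup_{0<r\le2}\Big(r^{-d}\int_{B_r(z)}|\nabla^2f|^{d+1}\Big)^{1/(d+1)}.
\]
It is tempered, by the $L^2$ maximal inequality. Morrey's inequality gives
\[
|\nabla f(X)-\nabla f(Z)|\le C\eps|V|H(Z)\qquad\text{on }\{\eps|V|\le1\}.
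\]
Using \eqref{temp} on this event and the moment bounds on its complement, we get $|I_3|\le C\eps$.

Hence $|\varrho-\nu|_k\le C\eps^\beta$. Together with \eqref{le}, this proves \eqref{rate}. The bound on $\mathbb W_1$ follows from the case $k=1$ by Kantorovich duality.

\step4 Optimality. Take $b(x)=-x$ and let $\tau$ depend only on $x_1$. The first coordinate is then autonomous, so we may assume $d=1$. Let $\tau=1+\I_E$. For $\beta=1$, take $E=(0,\infty)$. For $\beta<1$, take
\[
E=\bigcup_{n\ge1}(y_{2n},y_{2n-1}),\qquad y_n=n^{-\beta/(1-\beta)}.
\]
In the latter case $\int|\delta_e\tau|\le(N+2)|e|+y_N$ for every $N$. Choosing $N$ of order $|e|^{\beta-1}$ for $|e|\le1$ verifies (i). Moreover $y_n-y_{n+1}$ is of order $n^{-1/(1-\beta)}$. So in both cases, for small $\eps$, there are at least $c\eps^{\beta-1}$ jump points of $\tau$ in $[0,1]$ whose distance from all other jump points exceeds $2\eps$.

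The density of $\nu$ is a constant multiple of
\[
\frac1{\tau(x)}\exp\Big(-\int_0^x\frac{2y}{\tau(y)}\,dy\Big).
\]
At each of these points it has a jump of size at least $c$, and it is uniformly Lipschitz on the two adjacent intervals of length $\eps$. By Lemma~\ref{ptw} there is $\delta\in(0,1)$, independent of $m$, such that the density of $\nu_m$ oscillates by at most $c/4$ within distance $\delta\eps$ of any of these points. For small $m$, each point therefore contributes at least $c'\eps$ to $\|\nu_m-\nu\|$. Summing gives $\|\nu_m-\nu\|\ge c''\eps^\beta$.
\end{proof}

\section{Proof of Proposition~\ref{propS} and Lemmas~\ref{mom}--\ref{gir}}\label{se4}

\subsection{Known estimates}

We use the following two results.

\begin{lem}[Krylov]\label{kry}
Let $d\xi_t=b_t\,dt+\sigma_t\,dB_t$ in $\R^d$, with progressively measurable coefficients and $\lambda I_d\le\sigma_t\sigma_t^T\le\Lambda I_d$.
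\begin{itemize}
\item[\rm(1)] For Borel $g\ge0$, $\E\int_0^Tg(\xi_t)dt\le C\|g\|_{L^{d+1}}$. Here $C$ depends only on $d,\lambda,\Lambda,T$ and an upper bound for $\E\int_0^T|b_t|dt$.
\item[\rm(2)] If $b_t=0$, $|\xi_0|\le R$, and $\Gamma\subset[1,4]\times[0,1]^d$ is a Borel set with $|\Gamma|\ge1/3$, then $\E\int_0^4\I_\Gamma(t,\xi_t)dt\ge c(d,\lambda,\Lambda,R)>0$.
\end{itemize}
\end{lem}

Part (1) is the estimate for semimartingales in \cite{K86}. Part (2) follows, by a linear change of time and space, from the lower bound for the time spent in a subset of a cylinder \cite[Section 3]{K23}. For $d=1$ one adds an independent Brownian coordinate.

\begin{lem}[\cite{GIMV}]\label{gimv}
Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r$. Let $f(s,\xi,v)$ be a smooth bounded solution in $Q_1$ of
\begin{equation}\label{kfp}
\partial_sf+v\cdot\nabla_\xi f=\dv_v(A\nabla_vf)+H\cdot\nabla_vf,
\end{equation}
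where $K^{-1}I_d\le A\le KI_d$ and $|H|\le K$. There are $\alpha_0,r_0,s_0\in(0,1)$ and $C$, depending only on $d$ and $K$, such that
$\|f\|_{C^{\alpha_0}(Q_{1/2})}\le C\|f\|_{L^\infty(Q_1)}$ and, if $f\ge0$,
\[
\sup_{Q^-}f\le C\inf_{Q_{r_0}}f,\qquad Q^-=Q_{r_0}-(s_0,0,0)\subset Q_1.
\]
\end{lem}

The form of \eqref{kfp} is preserved by the maps
\begin{equation}\label{gal}
(s,\xi,v)\mapsto(s_1+r^2s,\ \xi_1+r^3\xi+r^2sv_1,\ v_1+rv),
\end{equation}
which multiply $H$ by $r$. We call the image of $Q_1$ the cylinder of size $r$ with top $(s_1,\xi_1,v_1)$.

For regular coefficients, H\"ormander's theorem shows that $(X_t,V_t)$ has a smooth density $p(t,x,v)$ for $t>0$, whatever the initial law.

\begin{lem}\label{loc}
Let the coefficients be regular.
\begin{itemize}
\item[\rm(1)] If $0<r\le(\jp{x}+\jp{v})^{-1}$ and $mr^2<t$, then
\[
p(t,x,v)\le\frac{C}{r^{4d+2}\eps^{d+2}}\int_{t-mr^2}^{t+mr^2}\PP\big(|X_s-x|\le2\eps,\ |V_s-v|\le1\big)\,ds.
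\]
\item[\rm(2)] Let $b=0$, $t\ge m$, $t'-t\in[m,3m]$, $|x'-x|\le K\eps$ and $|v|,|v'|\le K$. Then $p(t',x',v')\ge c_K\,p(t,x,v)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $a$ does not depend on the velocity, the function
\[
f(s,\xi,u)=e^{-ds}p(t+ms,x+\eps\xi,u)
\]
solves \eqref{kfp} with $A=a/2$ and $H=u-\eps b$.

For (1), use the cylinder of size $r$ with top $(s_0r^2,s_0r^2v,v)$. It lies in $\{|s|<r^2,\ |\xi|\le2,\ |u-v|\le1\}$, and $r|H|\le C$ there. The point $(0,0,v)$ belongs to the image of $Q^-$. Bound the infimum in Harnack's inequality by the average over the image of $Q_{r_0}$, whose volume is $cr^{4d+2}$. This gives (1).

For (2) we use a Harnack chain, as in \cite{AEP}. Let $\xi(s)$ be the cubic curve such that $(\xi,\dot\xi)$ joins $(0,v)$ to $((x'-x)/\eps,v')$ in time $(t'-t)/m$. Its derivatives are bounded in terms of $K$. Divide the time interval into $n$ equal steps, and write their length as $s_0r^2$. In the coordinates \eqref{gal} based at one division point of the curve, the preceding point is $(-s_0,O(r),O(r))$. For a large $n=n(K)$ this point lies in $Q^-$, and $r|H|\le1$ on all the cylinders. Apply Harnack's inequality $n$ times.
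\end{proof}

\subsection{The basic estimates}

Every admissible pair $(a,b)$ is an almost everywhere limit of regular pairs which satisfy the same assumptions with controlled constants. To see this, mollify $a$ and $b\I_{|x|\le n}-c_2x\I_{|x|>n}$, taking $c_2=0$ if Assumption~\ref{A3} is not in force. This preserves the conditions $b=0$ and $a=\tau I_d$. We choose $m_0$ small enough for these approximations as well.

We prove Lemmas~\ref{occ} and \ref{gir} for regular coefficients. Once Proposition~\ref{propS} is proved, they extend to general coefficients. Indeed, occupation times of open sets, weighted total variation distances and relative entropy are all lower semicontinuous under weak convergence. Occupation bounds pass from open sets to Borel sets by outer regularity.

\begin{proof}[Proof of Lemma~\ref{mom}]
By \eqref{XVZ} and Young's inequality,
\[
\cA_mW=2(x+2\eps v)\cdot b-2|v|^2+2\,{\rm Tr}\,a\le2x\cdot b+8mL^2(1+|x|^2)-|v|^2+2d\Lambda.
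\]
This is at most $CW-|v|^2$. Under Assumption~\ref{A3}, and for $8mL^2\le c_2$, it is also at most $C-cW$. The martingale part of $dW$ is $2(Z+\eps V)\cdot\sigma\,dB$. Hence
\[
\cA_mW^k\le kW^{k-1}\cA_mW+C_kW^{k-1}.
\]
Localization and Gronwall's inequality give (1) and (3). For (2), apply the Minkowski and Burkholder--Davis--Gundy inequalities to
\[
V_t=e^{-t/m}v+\frac1\eps\int_0^te^{-(t-s)/m}\big(b(X_s)\,ds+\sigma(X_s)\,dB_s\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{occ}]
The first bound follows from Lemmas~\ref{mom} and \ref{kry}(1). For the second, fix $\delta\in(0,1)$ and $K\ge1$. By Lemma~\ref{mom}(1), the times at which $t\le\delta$, $|X_t|>K$ or $|V_t|>K$ contribute at most $\delta+CK^{-2}$.

For the remaining part, use Lemma~\ref{loc}(1) with a fixed $r=r(\delta,K)$. The event appearing there implies $|Z_s-x|\le(K+3)\eps$. Integrating over $t\in[\delta,T]$, $x\in E\cap B_K$ and $|v|\le K$, we bound this part by
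\[
C_{\delta,K}\,\E\int_0^{T+1}\big(\I_E*\eps^{-d}\I_{B_{(K+3)\eps}}\big)(Z_s)\,ds\le C_{\delta,K}|E|^{1/(d+1)}.
\]
The last inequality uses the first bound and Young's convolution inequality. Taking the infimum over $\delta$ and $K$ defines $\omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gir}]
By Girsanov's theorem, each entropy is at most
\[
\frac1{2\lambda}\E\int_0^t|b(X_s)|^2ds,
\]
with the expectation taken for the process in its first argument. Lemma~\ref{mom} bounds this by $CtW(w)$. The squared Hellinger distance is at most the relative entropy. So by the Cauchy--Schwarz inequality, for $\phi\ge0$,
\[
\int\phi\,d|\mu-\mu'|\le{\rm Ent}(\mu\,|\,\mu')^{1/2}\Big(2\int\phi^2\,d(\mu+\mu')\Big)^{1/2}.
\]
Take $\phi=1$ and $\phi=\jp{v}\jp{z}^k$, and use Lemma~\ref{mom} again.
\end{proof}

\subsection{Proof of Proposition~\ref{propS}}

\begin{proof}
In this proof constants may depend on $m$. Let regular pairs $(a_n,b_n)$ converge weakly-$*$ to $(a,b)$, with common constants. Fix $\varphi\in C_c^\infty(\R^{2d})$ and $T>0$. Put $u_n(t)=P^n_t\varphi$ for $t\le T$.

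\step1 Compactness. The generators satisfy $\cA^n_m\jp{w}^{-N}\le C_N\jp{w}^{-N}$, so $|u_n|\le C_N\jp{w}^{-N}$. Also $\|u_n(t)-\varphi\|_\infty\le Ct$. After a linear change of $x$, the backward equation has the form \eqref{kfp}. By Lemma~\ref{gimv}, the $u_n$ are locally equicontinuous for $t>0$. Thus $(u_n)$ is relatively compact for uniform convergence on $[0,T]\times\R^{2d}$.

We have $a_n:\nabla_v^2u_n=\nabla_v^2:(a_nu_n)$ and $b_n\cdot\nabla_vu_n=\dv_v(b_nu_n)$. Hence every limit point $u$ solves $\partial_tu=\cA_mu$ in distributions, with $u(0)=\varphi$.

\step2 Uniqueness of the limit. Let $u$ be a continuous solution of this equation with $\nabla_vu$ locally square integrable on $[0,T]\times\R^{2d}$. For $\chi\in C_c^\infty(\R^{2d})$,
\begin{equation}\label{energy}
\int\big(u(t)^2-u(0)^2\big)\chi+\frac1m\int_0^t\!\!\int\chi\,a\nabla_vu\cdot\nabla_vu=\int_0^t\!\!\int u^2\,\cA_m^*\chi.
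\end{equation}
To verify this, mollify the equation in $(x,v)$ and multiply by $2\chi$ times the mollified solution. The commutator with the linear vector field $(v/\eps,-v/m)$ tends to zero in $L^2_{\rm loc}$ by Friedrichs' lemma. The other terms converge because $a\nabla_vu$ and $b\cdot\nabla_vu$ are locally square integrable.

For standard cutoffs $\chi_R=\chi(\cdot/R)$, linear growth gives $|\cA_m^*\chi_R|\le C$ uniformly in $R\ge1$. Applied to $u_n$ and its own coefficients, \eqref{energy} bounds $\nabla_vu_n$ in $L^2$. So every limit point has $\nabla_vu\in L^2$. Now apply \eqref{energy} to the difference of two limit points and let $R\to\infty$. Gronwall's inequality shows that they coincide. The limit therefore depends only on $(a,b)$ and $\varphi$.

\step3 The process. By Step~2, the semigroups $P^n_t$ converge strongly on $C_0(\R^{2d})$ to a Feller semigroup $P_t$. The laws $\PP^n_w$ are tight by Lemma~\ref{mom}. Hence they converge to a Markov law $\PP_w$ with this semigroup.

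The estimates of Steps~1 and 2 and the backward equation are inherited by $P_t\varphi$. The same argument therefore applies when the pairs $(a_n,b_n)$ are not regular, which proves (2). Uniqueness of the assignment follows from the existence of regular approximations.

Finally, choose regular approximations which converge almost everywhere. By Lemma~\ref{occ} for regular coefficients and the theorems of Egorov and Lusin, we can replace the coefficients in the martingale problems by fixed continuous functions, with an error which is uniformly small for large $n$. Passing to the limit shows that $\PP_w$ solves the martingale problem for $\cA_m$. So it is a weak solution.
\end{proof}

\section{Proof of uniform regularity and ergodicity}\label{se5}

\subsection{Proof of Proposition~\ref{hol}}

By lower semicontinuity, we may assume in this subsection that $a$ is regular. The first step is an overlap estimate which does not degenerate as $m\to0$.

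\begin{lem}\label{over}
For every $R\ge1$ there is $c_R>0$, depending only on $R,d,\lambda,\Lambda$, with the following property. If $|z|+\eps|v|\le R$, $|z'|+\eps|v'|\le R$ and $s,s'\in[0,2]$, then
\[
\|P^0_{4+s}(w)-P^0_{4+s'}(w')\|\le2(1-c_R).
\]
\end{lem}

\begin{proof}
Consider the process with $b=0$ started at $w$, and let $p$ be its density. Let $c_0$ be the constant in Lemma~\ref{kry}(2). By Lemma~\ref{mom}(2), $\E|V_t|^2\le CR^2$ for $t\ge1$. Choose $K$ so that $\PP(|V_t|>K)\le c_0/3$ for $t\ge1$.

Put $n=\lceil1/\eps\rceil$. Partition $[1,2]\times[0,1]^d$ into cells of duration $n^{-2}$ and side $n^{-1}$. Call a cell $Q$ \emph{light} if
\[
\E\int_1^2\I_Q(t,Z_{t+s})\,\I_{\{|V_{t+s}|\le K\}}\,dt\le\frac{c_0}3|Q|.
\]
The expected time spent by $(t,Z_{t+s})$ in light cells is at most $2c_0/3$. By Lemma~\ref{kry}(2), their union has measure less than $1/3$.

Any other cell $Q$ contains a point $(t_1,z_1)$ such that, for some $|v_1|\le K$,
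\[
p(t_1+s,\,z_1-\eps v_1,\,v_1)\ge\frac{c_0}{3|B_K|}.
\]
Since $n^{-1}\le\eps$, Lemma~\ref{loc}(2) gives
\[
p(t+s+2m,y,u)\ge c\qquad\text{for all }(t,y)\in Q,\ |u|\le1.
\]
This lower bound thus holds on a set of points $(t,y)$ of measure at least $2/3$. The same is true for $w'$ and $s'$, and the two sets have an intersection of measure at least $1/3$.

By Fubini's theorem, there is $t\in[1,2]$ such that $P^0_{t+s+2m}(w)$ and $P^0_{t+s'+2m}(w')$ have a common part of mass at least $c|B_1|/3$. Since $t+2m\le4$, we conclude by applying $P^0_{4-t-2m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hol}]
Fix $t_0>0$, $z_0\in\R^d$ and a Borel function $\varphi$ with $|\varphi|\le1$. Put
\begin{gather*}
u(t,w)=P^0_t\varphi(w),\qquad N(w)=|z-z_0|+\eps|v|,\\
D_r=\{(t,w):\ t\ge0,\ |t-t_0|\le r^2,\ N(w)\le r\},\qquad
H=\sup_{r\ge\eps}r^{-\alpha}\osc_{D_r}u.
\end{gather*}
Clearly $H\le2\eps^{-\alpha}<\infty$. It suffices to prove $H\le Ct_0^{-\alpha/2}$ for a suitable $\alpha$.

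Let $r\ge\eps$, and suppose that $t_1=t_0-5r^2\ge0$. The process $((X_{r^2t}-z_0)/r,\,V_{r^2t})$ solves \eqref{XVZ} with mass $m/r^2\le1$, zero drift, and the same ellipticity constants. Take $(t,w),(t',w')\in D_r$. By Lemma~\ref{over} with $R=1$, there is a coupling $(\zeta,\zeta')$ of $P^0_{t-t_1}(w)$ and $P^0_{t'-t_1}(w')$ with $\PP(\zeta\ne\zeta')\le1-c$.

Both $(t_1,\zeta)$ and $(t_1,\zeta')$ lie in $D_{\hat r}$, where $\hat r=3r+N(\zeta)+N(\zeta')$. Since $Z$ is a martingale with bounded diffusion coefficient, Lemma~\ref{mom}(2) gives $\E\hat r\le C_0r$. By the Markov property and H\"older's inequality,
\[
|u(t,w)-u(t',w')|\le H\,\E\big[\hat r^\alpha;\,\zeta\ne\zeta'\big]\le C_0^\alpha(1-c)^{1-\alpha}Hr^\alpha.
\]
Choose $\alpha$ so small that $\theta=C_0^\alpha(1-c)^{1-\alpha}<1$.

If instead $5r^2>t_0$, then $r^{-\alpha}\osc_{D_r}u\le2(5/t_0)^{\alpha/2}$. Hence
\[
H\le\max\{\theta H,\ 2(5/t_0)^{\alpha/2}\}.
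\]
Since $H$ is finite, $H\le2(5/t_0)^{\alpha/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmE}}

\begin{proof}
We first restore the drift in Lemma~\ref{over}. Let $W(w),W(w')\le R$. The measures $P^0_4(w)$ and $P^0_4(w')$ have a common part $\mu$ of mass $c'\ge c(R)>0$. By the entropy bound in Lemma~\ref{gir}, the set where $dP^0_4(w)/dP_4(w)>K$ has $P^0_4(w)$-measure at most $(CR+1)/\ln K$. The same holds for $w'$.

Choose $K=K(R)$ so that both bounds are at most $c'/4$. Outside these two sets, both $P_4(w)$ and $P_4(w')$ dominate $\mu/K$. Therefore
\begin{equation}\label{doeb}
\|P_4(w)-P_4(w')\|\le2(1-\kappa_R),
\end{equation}
with $\kappa_R>0$ independent of $m$.

We finish with the proof of Harris' theorem from \cite{HM}, which makes the uniformity explicit. By Lemma~\ref{mom}(3), $P_4W\le\gamma W+K_1$ with $\gamma<1$. Take $R=4K_1/(1-\gamma)$ and $\eta=\kappa_R/(2K_1)$. Put $\|\mu\|_*=\int(1+\eta W)\,d|\mu|$ and $\Sigma=W(w)+W(w')$. Then
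\[
\|P_4(w)-P_4(w')\|_*\le
\begin{cases}
2+\eta\frac{1+\gamma}2\Sigma,&\Sigma\ge R,\\
2-\kappa_R+\eta\gamma\Sigma,&\Sigma<R,
\end{cases}
\]
where the second line uses \eqref{doeb}. Both expressions are at most $\theta(2+\eta\Sigma)$, for a constant $\theta<1$.

It follows that $\|\mu P_4\|_*\le\theta\|\mu\|_*$ for every signed measure $\mu$ of total mass zero. The contraction principle gives a probability measure $\pi_m$, invariant under $P_4$, with $\|P_{4n}(w)-\pi_m\|\le C\theta^nW(w)$. This bound implies that $P_4$ has no other invariant probability measure. Since $\pi_mP_t$ is also $P_4$-invariant, $\pi_m$ is invariant under every $P_t$. The estimate for all $t$ follows because Markov kernels do not increase total variation.
\end{proof}

\subsection{Proof of Proposition~\ref{loceq}}

\begin{proof}
Write $P=P^0_{Tm}$, where $Tm\le1$. For $w=(x,v)$ put $\hat w=(z,0)$. The points $w$ and $\hat w$ have the same $z$-coordinate. So Proposition~\ref{hol} gives
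\[
\|P(w)-P(\hat w)\|\le\min\{2,\ CT^{-\alpha/2}\jp{v}^\alpha\}.
\]
Under either measure, $\jp{V}\jp{Z}^k$ has $L^2$ norm at most $C\jp{z}^k(1+e^{-T}|v|)$. This follows from Lemma~\ref{mom}(2) and the martingale property of $Z$. By the Cauchy--Schwarz inequality,
\[
\|P(w)-P(\hat w)\|_k\le C\jp{z}^k\big(T^{-\alpha/4}\jp{v}^{\alpha/2}+e^{-T}|v|\big)\le\tfrac12\jp{v}\jp{z}^k
\]
once $T$ is large. Fix such a $T$.

Let $\vartheta$ be a signed measure with $\|\vartheta\|_k<\infty$. Since $P(\hat w)$ depends only on $z$, integration gives $\|\vartheta P\|_k\le\frac12\|\vartheta\|_k+C|\vartheta^Z|_k$. Hence
\begin{equation}\label{mm}
\|\vartheta\|_k\le2\|\vartheta-\vartheta P\|_k+C|\vartheta^Z|_k.
\end{equation}

We may assume that the right side of the proposition is finite. We apply \eqref{mm} to $\vartheta=\mu-q$, where $q(x,v)=\tilde\rho(x)M_{\tilde a(x)}(v)$. Note that $\jp{z}^k\le C\jp{x}^k\jp{v}^k$, and that the Gaussian factor absorbs powers of $\jp{v}$.

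Let $\cA_m^0$ be the generator with $b=0$. Since $\dv_v(vM_A)+\frac12A:\nabla_v^2M_A=0$,
\[
m(\cA_m^0)^*q=-\eps v\cdot\nabla_xq+\tfrac12(a-\tilde a):\nabla_v^2q.
\]
The norm $\|\cdot\|_k$ of the right side is at most $C\mathcal E$. For $t\le1$, the kernels $P^0_t$ are uniformly bounded in this norm. Duhamel's formula thus gives $\|q-qP\|_k\le CT\mathcal E$ for regular $a$. The general case follows by almost everywhere approximation of $a$, with $\tilde a$ fixed.

Next, $q^Z(z)-\tilde\rho(z)=\int\big(q(z-\eps v,v)-q(z,v)\big)dv$, so $|q^Z-\tilde\rho|_k\le C\mathcal E$. Finally, $\|q-\tilde\rho\otimes M_a\|_k\le C\mathcal E$, because $M_A$ depends smoothly on $A$. Inserting these three bounds into \eqref{mm} proves the proposition.
\end{proof}

\section{Proof of Lemmas~\ref{cpt}--\ref{stein}}\label{se6}

\subsection{Proof of Lemma~\ref{cpt}}

We freeze the coefficients and separate a small singular integral from a compact remainder, following an idea used in \cite{DR}.

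\begin{proof}
Partition a large cube $D$ into small equal cubes $Q$. Let $a_Q$ be the mean of $a$ on $Q$, and let $\bar a=a_Q$ on $Q$. Choose $\chi_Q\in C_c^\infty(Q)$ with $0\le\chi_Q\le1$. Multiplying the equation by $\chi_Q$ gives
\[
(1-a_Q:\nabla^2)(\chi_Q\varrho_n)=\nabla^2:S_{n,Q}+\dv F_{n,Q}+g_{n,Q},
\qquad S_{n,Q}=\chi_Q\big((a-a_Q)\varrho_n-R_n\big).
\]
For each fixed $Q$, the sequences $F_{n,Q}$ and $g_{n,Q}$ are bounded in $L^1$.

The operator $(1-a_Q:\nabla^2)^{-1}$ and its gradient are convolutions with integrable kernels. So the last two terms contribute a sequence which is relatively compact in $L^1(Q)$. By Mikhlin's theorem, $(1-a_Q:\nabla^2)^{-1}\nabla^2$ is bounded on $L^p$, with a norm depending only on $p,d,\lambda,\Lambda$.

Restrict to $Q$, sum over $Q$, and use H\"older's inequality. We find that $\sum_Q\chi_Q\varrho_n$ differs in $L^1$ from a relatively compact sequence by at most
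\[
C|D|^{1-1/p}\Big(\|a-\bar a\|_{L^{pq/(q-p)}(D)}\|\varrho_n\|_{L^q}+\|R_n\|_{L^p}\Big).
\]

Let $\delta>0$. By tightness, choose $D$ so that $\varrho_n(D^c)\le\delta$ for all $n$. Next choose the partition so fine that the last display is at most $\delta$ for large $n$. Finally, using the $L^q$ bound, choose the cutoffs so that $\int_D(1-\sum_Q\chi_Q)\varrho_n\le\delta$ for all $n$. As $\delta$ is arbitrary, $(\varrho_n)$ is totally bounded in $L^1$.
\end{proof}

\subsection{Proof of Lemma~\ref{ptw}}

\begin{proof}
By Proposition~\ref{propS} and Theorem~\ref{thmE}, the invariant measures of regular approximations converge weakly to $\pi_m$. By the Arzel\`a--Ascoli theorem, it suffices to prove uniform estimates for regular coefficients. Let $(X,V)\sim\pi_m$ and $\varrho=\pi_m^Z$.

\step1 The density of $Z$. Put
\[
U(z)=\E[\tau(X)\,|\,Z=z]\,\varrho(z),\qquad F(z)=2\,\E[b(X)\,|\,Z=z]\,\varrho(z).
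\]
Then $\lambda\varrho\le U\le\Lambda\varrho$, and stationarity gives $\Delta U=\dv F$. Hence
\begin{equation}\label{bessel}
U=G*U-\sum_i\partial_iG*F_i,
\end{equation}
where $G$ is the kernel of $(1-\Delta)^{-1}$. The functions $\jp{x}^NG$ and $\jp{x}^N\nabla G$ belong to $L^p$ for all $N$ and $1\le p\le2d/(2d-1)$.

Both $U$ and $F$ are bounded in $L^1$. If $\varrho$ is bounded in $L^r$, then H\"older's inequality and the moment bounds show that $U$ and $F$ are bounded in $L^{r_1}$ for every $1\le r_1<r$. By \eqref{bessel} and Young's inequality, a bound on $U$ and $F$ in $L^{r_1}$ gives a bound on $\varrho$ in $L^{r_2}$, where $1/r_2=(1/r_1-1/(2d))_+$. After finitely many steps, $\varrho\le C$.

The moment bounds now control $\jp{z}^NU$ and $\jp{z}^NF$ in $L^{2d}$. One more use of \eqref{bessel} gives $\varrho\le C_N\jp{z}^{-N}$.

\step2 Local velocity moments. Fix $z_0$ and put $g(z)=\exp(-\jp{(z-z_0)/\eps})$. In the variables $(z,v)$,
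\[
m\cA_m=-v\cdot\nabla_v+\eps b\cdot\mathsf D+\tfrac12a:\mathsf D^2,\qquad \mathsf D=\nabla_v+\eps\nabla_z.
\]
Since $\eps|\nabla g|+\eps^2|\nabla^2g|\le Cg$, we have
\[
m\cA_m(\jp{v}^ng)\le\Big[-n\jp{v}^n+(1+\eps|b|)\big(C_0\jp{v}^n+C_n\jp{v}^{n-1}\big)\Big]g,
\]
where $C_0$ does not depend on $n$. For large $n$, the right side is at most $(C_n-\jp{v}^n)g$ on $\{\eps|b|\le1\}$.

Take expectations under $\pi_m$. On $\{\eps|b|>1\}$, use $1\le(\eps|b|)^d$, the bound $g(z)\le C_N\jp{z_0}^{-N}\jp{z}^N$, and the moment bounds. Together with Step~1, this gives
\begin{equation}\label{vel}
\E\big[\jp{V}^ng(Z)\big]\le C_n\E g(Z)+C_{n,N}\,\eps^d\jp{z_0}^{-N}\le C_{n,N}\,\eps^d\jp{z_0}^{-N}.
\end{equation}

\step3 Completion of the proof. Apply Lemma~\ref{loc}(1) to the stationary process, with $r=(\jp{x}+\jp{v})^{-1}$. Put $z_0=x+\eps v$. On the event in that lemma we have $|Z-z_0|\le3\eps$ and $\jp{V}\ge\jp{v}/2$. Hence \eqref{vel} gives
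\[
p_m(x,v)\le C_{n,N}(\jp{x}+\jp{v})^{4d+2}\jp{v}^{-n}\jp{x+\eps v}^{-N}.
\]
Since $\jp{x}\le2\jp{v}\jp{x+\eps v}$, and $n,N$ are arbitrarily large, the bound on $p_m$ follows. Equicontinuity follows from this bound and the H\"older estimate of Lemma~\ref{gimv}, applied to the function $f$ in the proof of Lemma~\ref{loc}.
\end{proof}

\subsection{Proof of Lemma~\ref{stein}}

\begin{proof}
Equation \eqref{EQ2} has uniqueness in law; let $\bar P_t$ be its semigroup. Pass to the limit in Lemmas~\ref{mom} and \ref{gir} and Proposition~\ref{hol}, using Theorem~\ref{thmSK}. We obtain $\bar P_t\jp{\cdot}^{2k}(x)\le C\jp{x}^{2k}$ and, for $0<s\le\min(t,1)$,
\[
\|\bar P_t(x)-\bar P_t(x')\|\le Cs^{-\alpha/2}|x-x'|^\alpha+C\sqrt s\,(\jp{x}+\jp{x'}).
\]
So $\bar P_th$ is continuous for $t>0$. By \eqref{erglim} and the Cauchy--Schwarz inequality,
\[
|\bar P_th(x)-\nu(h)|\le C\jp{x}^{k+1}e^{-ct}.
\]
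Hence
\[
f(x)=-\int_0^\infty\big(\bar P_th(x)-\nu(h)\big)\,dt
\]
is continuous, and $|f|\le C\jp{x}^{k+1}$. By the Markov property, $f(X_t)-\int_0^t(h(X_s)-\nu(h))ds$ is a martingale for the solution of \eqref{EQ2}.

After division by $\tau$, the operator $\cA$ has the uniformly continuous leading coefficient $a_0/2$ and a locally bounded drift. By \cite[Corollary 9.18]{GT}, on each ball $D$ there is $u\in W^{2,2d+2}_{\rm loc}(D)\cap C(\bar D)$ with $\cA u=h-\nu(h)$ in $D$ and $u=f$ on $\partial D$. The It\^o--Krylov formula \cite[Section 2.10]{K80} and optional stopping give $u=f$ in $D$. Thus $f$ solves the Stein equation.

Finally, apply the interior $W^{2,2d+2}$ estimate \cite[Theorem 9.11]{GT} on balls of radius $\jp{x}^{-1}$ centered in $B_1(x)$. After rescaling to unit size, the drift is bounded uniformly in $x$. A covering argument gives $\|f\|_{W^{2,2d+2}(B_1(x))}\le C\jp{x}^l$ for some $l$. The pointwise bound on $\nabla f$ follows from the Sobolev embedding.
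\end{proof}

\end{document}
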